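\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\CH{\mathrm{CH}}
\def\Sym{\mathrm{Sym}}
\def\Pic{\mathrm{Pic}}
\def\Fil{\mathrm{Fil}}
\def\reg{\mathrm{reg}}
\def\RH{\mathcal{RH}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
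\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\sK{\mathsf{K}}
\def\sH{\mathsf{H}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}

\title{The Algebraic Cobordism and Grothendieck Rings of the\\ Moduli Stacks of Hyperelliptic Prym Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the algebraic cobordism ring and the Grothendieck ring of every component of the stack of hyperelliptic Prym pairs, in every genus. The relations in cobordism are the Chern classes of at most six explicit virtual representations. Specializing the formal group law gives the integral Chow rings studied by Cela and Landi.
\end{abstract}

\tableofcontents

\section{Introduction}

A Prym pair consists of a smooth curve and a line bundle of order two on it. On a hyperelliptic curve, such a bundle amounts to a partition of the Weierstrass points into two non-empty sets of even cardinality. The stack $\RH_g$ of hyperelliptic Prym pairs is therefore built from binary forms, and can be studied by equivariant methods.

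The integral intersection theory of quotient stacks is due to Edidin and Graham \cite{EG98}. The Chow ring of the stack $\cH_g$ of hyperelliptic curves was found in \cite{Vis98,EF09,FV11,DL21}, and that of $\RH_2$ in \cite{CIL24}. Cela and Landi \cite{CLI} computed the Chow ring of the component $\RH_g^n$ for $n=1$, and for odd $g$ and $n<(g+1)/2$. Their sequels \cite{CLII,CLIII} treat the other components.

Less is available for finer invariants. Edidin and Hu \cite{EH23} computed the Grothendieck ring of $\cH_2$, and Zeng \cite{Zen26} that of every $\cH_g$. The algebraic cobordism ring of $\overline{M}_{0,n}$ is described in \cite{DZ26}.

In this paper we lift the results of Cela and Landi to algebraic cobordism $\Omega^*$, the universal oriented cohomology theory of Levine and Morel \cite{LM07}, for all $g$ and $n$. We also compute the Grothendieck ring $K_0$ of vector bundles. The Chow ring is a quotient of $\Omega^*$, but lifting its relations does not give a presentation of $\Omega^*$: already $B\PGL_2$ has a further relation, which becomes $0=0$ in the Chow ring.

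\subsection*{Convention}
The ground field is algebraically closed. Its characteristic is $0$ in statements about cobordism or Chow rings, and is $0$ or greater than $2g+2$ in statements about $K_0$.

We write $\LL$ for the Lazard ring, graded in non-positive degrees. Its formal group law is $x+_\LL y=x+y+v_1xy+\cdots$, and $[m](x)$ is the $m$-fold formal sum of $x$. Power series rings are graded, that is, direct sums of their homogeneous parts. Ideals in cobordism rings, including products of ideals, are always replaced by their closures.

\subsection{Prym Pairs}

Let $g\geq2$. As in \cite{CLI}, $\RH_g\to\cH_g$ is the finite \'etale cover whose fiber over $C$ is $\Pic(C)[2]\smallsetminus\{\cO_C\}$. Its components are the stacks $\RH_g^n$, for $1\leq n\leq (g+1)/2$, on which the two sets of Weierstrass points have $2n$ and $2g+2-2n$ elements. When $n=(g+1)/2$ the two sets cannot be told apart, and we call the component \emph{balanced}.

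\subsection{Results}

Each $\RH_g^n$ is an open substack of a vector bundle over a classifying stack $BG$. We describe its rings as quotients of $\Omega^*(BG)$ and of the representation ring $R(G)$.

\subsubsection{Case $n<(g+1)/2$}

\begin{notation}
Set $a_1=n$ and $a_2=g+1-n$.
\begin{itemize}
\item For $g$ even, let $G=\GL_2\times\Gm$, with standard representations $V$ and $N_1$. Put $N_2=\det V\otimes N_1^{-1}$ and $\delta=1/2$. For $m\in\frac12\Z_{\geq0}$ put $W_m=\Sym^{2m}V\otimes(\det V)^{-\lfloor m\rfloor}$.
\item For $g$ odd, let $G=\PGL_2\times\Gm^2$, with standard characters $M$ and $N_1$. Put $N_2=M^2\otimes N_1^{-1}$ and $\delta=1$. Let $W_m$ be the representation of $\PGL_2$ on binary forms of degree $2m$, and $W=W_1$.
\end{itemize}
Let $\cK\subset R(G)$ consist of the following six elements, where $i\in\{1,2\}$ and $m\in\{0,\delta\}$:
\begin{align*}
\kappa_i^m&=W_m-(W_{m+a_i-1}+W_{m+a_i})N_i+W_{m+2a_i-1}N_i^2,\\
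\kappa_{12}^m&=W_m-W_{m+a_1}N_1-W_{m+a_2}N_2+W_{m+g+1}N_1N_2.
\end{align*}
\end{notation}

Write $\beta_i=c_i(V)$, $c_i=c_i(W)$, $\xi_i=c_1(N_i)$ and $w=c_1(M)$. By Proposition \ref{prop:BG}, the ring $\Omega^*(BG)$ is
\[
\LL[[\beta_1,\beta_2,\xi_1]]\quad(g\text{ even}),\qquad
\frac{\LL[[c_1,c_2,c_3,w,\xi_1]]}{(c_1(\det W),\,c_2-c_2(W^\vee),\,c_3-c_3(W^\vee))}\quad(g\text{ odd}).
\]
Here and below, a Chern class stands for the power series in the generators given by the splitting principle.

\begin{theorem}\label{thm:unbalanced}
Suppose $n<(g+1)/2$. Let $b=2$ if $g$ is even and $b=4$ if $g$ is odd. Then
\[
\Omega^*(\RH_g^n)=\frac{\Omega^*(BG)}{(c_i(\kappa):\ \kappa\in\cK,\ 1\leq i\leq b)},\qquad
K_0(\RH_g^n)=\frac{R(G)}{(\cK)}.
\]
\end{theorem}

The Chow groups of these stacks are torsion in positive degree. The two rings above behave in the opposite way.

\begin{theorem}\label{thm:detection}
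Suppose $n<(g+1)/2$. A class in $\Omega^*(\RH_g^n)$ or in $K_0(\RH_g^n)$ is zero if and only if it vanishes on $B\sH$ for every abelian group $\sH$ of automorphisms of a point of $\RH_g^n$. Both rings are torsion free.

Moreover, set $\mathbf d=(2a_1,2a_2)$, $\mathbf e_0=(0,0)$, $\mathbf e_1=(1,0)$, $\mathbf e_2=(0,1)$ and
\[
\Sigma=\sum_{l,j=0}^2\gcd(\mathbf d-\mathbf e_l-\mathbf e_j).
\]
Then $K_0(\RH_g^n)$ is free of rank $\Sigma-7$ if $g$ is even, and of rank $\Sigma-4$ if $g$ is odd.
\end{theorem}

For instance, $K_0(\RH_2)$ has rank $7$. Both theorems are proved in \S\ref{sec:unbalanced}.

\subsubsection{Case $n=(g+1)/2$}

\begin{notation}
Let $G=\PGL_2\times\Gm\times\mathrm O_2$. Let $M$ and $Q$ be the standard representations of the last two factors, and $N=M\otimes Q$. Now $\cK$ consists of the following four elements, where $m\in\{0,1\}$:
\begin{align*}
\kappa_+^m&=W_m-(W_{m+g}+W_{m+g+1})M^2+W_{m+2g+1}M^4,\\
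\kappa_{12}^m&=W_m-W_{m+n}N+W_{m+2n}\det N.
\end{align*}
\end{notation}

The ring $\Omega^*(BG)$ is again given by Proposition \ref{prop:BG}.

\begin{theorem}\label{thm:balanced}
Suppose $n=(g+1)/2$. Let $2^s$ be the largest power of $2$ dividing $g+1$, and $b=\max(4,2^s)$. Then
\begin{align*}
\Omega^*(\RH_g^n)&=\frac{\Omega^*(BG)}{(c_i(\kappa):\ \kappa\in\cK,\ 1\leq i\leq b)},\\
K_0(\RH_g^n)&=\frac{R(G)}{(\kappa_+^m,\ \lambda^i(\kappa_{12}^m):\ m\in\{0,1\},\ 1\leq i\leq 2g+8)}.
\end{align*}
If $s\geq2$, the bound $b$ is optimal: the ideal of relations in $\Omega^*(BG)$ is not generated in degrees less than $2^s$.
\end{theorem}

We prove this in \S\ref{sec:balanced}.

\subsubsection{Chow rings and earlier methods}

Changing coefficients along $\LL\to\Z$ gives the following.

\begin{corollary}\label{cor:chow}
For all $g$ and $n$, we have $\CH^*(\RH_g^n)=\CH^*(BG)/(c_i(\kappa):\kappa\in\cK,\ 1\leq i\leq b)$.
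\end{corollary}

For $n<(g+1)/2$ these are the rings of \cite[Theorems 1.10, 1.14, 1.18]{CLI} and \cite{CLIII}; we do not use those computations. Remark \ref{rmk:CLII} compares the balanced case with \cite{CLII}.

Several ideas in the proofs come from earlier work. Restriction to stabilizers is used for $K_0(\cH_g)$ in \cite{Zen26}, and restriction to a Klein four-group is the last step of the computation in \cite{CLI}. The envelopes in \S\ref{sec:balanced} follow \cite{Vis98,CLI,CLII}. Describing a cohomology ring by Chern classes, with relations imposed by a representation ring, is the idea behind Strickland's Chern approximations for finite groups \cite{Str01}.

\section{Presentations}\label{sec:pres}

We denote by $\pi\colon P\to\cX$ the conic on a stack $\cX$ over $B\PGL_2$, and by $T$ its relative tangent bundle. Thus $W_m=\pi_*T^m$ for integers $m\geq0$.

Let $r=2$, with $a_1,a_2$ as above. For use in \S\ref{sec:balanced}, when $g$ is odd we also allow $r=1$ and $a_1=g+1$. Put $S=B\PGL_2\times B\Gm^r$, with universal line bundles $N_i$, and $L_i=T^{a_i}\otimes N_i$. Let
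\[
\cD\subset\cE=\textstyle\bigoplus_i\pi_*L_i
\]
be the open substack of tuples $(f_i)$ whose product has distinct roots. It classifies conics with disjoint \'etale divisors $D_i$ of degrees $d_i=2a_i$, and over it $L_i=\cO(D_i)$.

Let $F_i$ be the bundle of relative first jets of $L_i$, an extension of $L_i$ by $L_i\otimes T^{-1}$. If $r=2$, let $F_{12}=L_1\oplus L_2$. We write $F_\alpha$ for any of these bundles of rank $2$. Each is a quotient of $\pi^*\cE$, and $\cD$ is the locus where the resulting sections of the $F_\alpha$ vanish nowhere on the conic.

In the balanced case, put $S'=B\PGL_2\times B(\Gm^2\rtimes\mu_2)$. Write $\tau\colon S\to S'$ for the double cover and for its base changes, and let $N=\tau_*N_1$. Then $\cD'=[\cD/\mu_2]$ is open in $\cE=W_n\otimes N$, and $F_{12}$ descends to $T^n\otimes N$. The bundle $N_1\otimes N_2$ descends to a line bundle $N_+$ such that $f_1f_2$ is a section of $T^{g+1}\otimes N_+$.

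\begin{lemma}\label{lem:pres}
We have $\RH_g^n=\cD\times_SBG$ if $n<(g+1)/2$, and $\RH_g^n=\cD'\times_{S'}BG$ otherwise. For $g$ odd, $BG$ is the gerbe of square roots of $N_1\otimes N_2$, respectively of $N_+$. For $g$ even, the conic over $BG$ is a $\P^1$-bundle, and it is the gerbe of square roots of $L_1\otimes L_2$ on the conic over $S$.
\end{lemma}

\begin{proof}
By \cite{AV04} and \cite[Lemma 1.1]{CLII}, $\RH_g^n$ is obtained from $\cD$ or $\cD'$ by adding a line bundle $L$ on the conic with $L^2\cong\cO(D_1+D_2)$. For $g$ odd, $L=T^{(g+1)/2}\otimes M$, with $M$ a square root as stated. In the balanced case the product $N\to N_+=M^2$ makes $Q=N\otimes M^{-1}$ an orthogonal bundle, and $(M,Q)$ determines the data.

For $g$ even, $H=L\otimes T^{-g/2}$ has degree one. If $V=\pi_*H$, then $T=H^2\otimes\det V^{-1}$, so $N_1\otimes N_2=\det V$. The last assertion holds because, on a conic with a section, giving a line bundle of fixed degree is equivalent to giving its restriction to the section.
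\end{proof}

This proof also interprets $V$, $M$ and $Q$ as bundles on $\RH_g^n$. When the base is $BG$ with $g$ even, let $H$ be as in the proof. On all other bases let $H=T$ and $\delta=1$. Then
\begin{equation}\label{eq:kappa}
\kappa_\alpha^0=\pi_*\lambda_{-1}(F_\alpha),\qquad \kappa_\alpha^\delta=\pi_*(H\cdot\lambda_{-1}(F_\alpha))\qquad\text{in }K_0,
\end{equation}
where $\lambda_{-1}(F)=1-F+\det F$. The classes $\kappa_+^m$ are pulled back from the case $r=1$.

\section{Preliminary computational lemmas}

\subsection{Cobordism of quotient stacks}

For a smooth quotient stack $\cX$, the ring $\Omega^*(\cX)$ is the degreewise limit of the rings $\Omega^*(\cX)/\Fil^m$ \cite{Des09,Kri12}. The $m$-th of these is the cobordism ring of a good enough approximation of $\cX$ by a scheme, modulo the classes supported in codimension at least $m$. We use three results of \cite{LM07} on quasi-projective schemes: the excision sequence is right exact, $\Omega_*\otimes_\LL\Z=\CH_*$, and $\Fil^m/\Fil^{m+1}$ is a quotient of $\LL\otimes\CH^m$. In particular $\CH^i=\Omega^i/\Fil^{i+1}$, which explains Corollary \ref{cor:chow}.

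Exactness can be lost in an inverse limit (see \cite{KR21}), so we complete at a prime. All smooth stacks below have finitely generated Chow groups. Hence the groups $\Omega^i/\Fil^m$ are finitely generated, and
\[
\Omega_p^i=\varprojlim_m\,(\Omega^i/\Fil^m)\otimes\Z_p
\]
is compact. For $\Omega_p^*$, images are therefore closed and the limits are exact. A presentation can be checked modulo each $\Fil^m$, and $\Omega^*$ embeds in $\prod_p\Omega_p^*$. So it suffices to prove our statements for each $\Omega_p^*$.

From now on \emph{$A$ denotes either $K_0$ or $\Omega_p^*$}, and $e$ is the top Chern class. In $K_0$ we take $c_1(L)=1-L^{-1}$. We use the following properties.

\begin{enumerate}[label=(P\arabic*)]
\item \emph{Nakayama's lemma.} Let $A=\Omega_p^*$ and let $\cX$ be connected. Let $\fm\subset A(\cX)$ be generated by $p$ and the homogeneous classes of non-zero degree. Homogeneous elements generate an ideal $I$ if and only if they span $I/\fm I$. The same holds for the module $A(\cY)$ of a stack $\cY$ over $\cX$, and $A(\cY)/\fm A(\cY)=\CH^*(\cY)/(p,\CH^{>0}(\cX))$. This follows by reducing modulo $\Fil^m$, where $\Fil^1$ is nilpotent and degrees are bounded above.
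\item Pushforward is surjective for a projective bundle. It is surjective for a conic unless $A=\Omega_2^*$, and for a finite flat map of degree prime to $p$ if $A=\Omega_p^*$. In each case the image is an ideal containing a unit. For a conic, the unit is $\pi_*1$ in $K_0$ and $\pi_*c_1(T)$ in $\Omega_p^*$.
\item Let $\Delta\subset\cX$ be closed, and let $\cY_j\to\cX$ be finitely many projective maps from smooth stacks, with images in $\Delta$. Suppose each integral closed substack of $\Delta$ has a dense open over which some $\cY_j$ has a section or is a projective bundle. Then the images of the $A(\cY_j)$ span the kernel of $A(\cX)\to A(\cX\smallsetminus\Delta)$. This follows from excision by Noetherian induction.
\end{enumerate}

\subsection{Root gerbes}

The gerbe of $\ell$-th roots $M$ of a line bundle $\mathcal L$ on $\cX$ is a $\Gm$-torsor over $\cX\times B\Gm$ \cite[\S3.2]{CLI}. By excision, its ring is
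\begin{equation}\label{eq:gerbe}
K_0(\cX)[M]/(M^\ell-\mathcal L),\qquad\text{respectively}\qquad \Omega_p^*(\cX)[[w]]/([\ell](w)-c_1(\mathcal L)).
\end{equation}
The next lemma uses Landweber's flatness argument \cite{Lan70}. Put $\LL_p=\LL\otimes\Z_p$.

\begin{lemma}\label{lem:flat}
Let $\cY$ be a finite disjoint union of copies of $\P^1$ and of stacks $B\sH$, with $\sH$ finite abelian. Then $A(\cY)$ is torsion free. If a map $\cY\to\cX$ induces an injection on $A$, then so does its base change to a root gerbe over $\cX$.
\end{lemma}

\begin{proof}
For $K_0$ this is clear from \eqref{eq:gerbe}. Let $A=\Omega_p^*$.

A finitely presented graded $\LL_p$-module $C$ is extended from a polynomial subring in finitely many variables. So it has a finite filtration by domains $\LL_p/\mathfrak p$, with $\mathfrak p$ finitely generated. The coefficients of $w^{p^j}$ in $[p](w)$, for $j\geq1$, are part of a system of polynomial generators of $\LL_p$. Hence $[p](w)$, and with it $[\ell](w)$, is non-zero over $\LL_p/\mathfrak p$. Thus $[\ell](w)$ is injective on $C[[w]]$, and so is $[\ell](w)-x$ for any nilpotent endomorphism $x$ of $C$. Injectivity passes to inverse limits.

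Now let $C$ be the cokernel of $A(\cX)\to A(\cY)$. It is the limit of the finitely presented modules $C/\Fil^m$, on which $x=c_1(\mathcal L)$ is nilpotent. The snake lemma gives the second assertion. The first follows by induction on the number of cyclic factors of $\sH$, applying the same argument to multiplication by $p$.
\end{proof}

\subsection{The Klein group and the classifying stacks}

Recall that $\CH^*(B\PGL_2)=\Z[c_2,c_3]/(2c_3)$; see \cite[\S3.3]{CLI}. Let $\sK\subset\PGL_2$ be the Klein four-group, so that $\CH^*(B\sK)/2=\F_2[t_1,t_2]$. The restriction of $W$ to $\sK$ is the sum of the three non-trivial characters. Hence $\F_2[c_2,c_3]$ embeds in $\F_2[t_1,t_2]$, and
\[
\rho(x):=x^4+c_2x^2+c_3x=x(x+t_1)(x+t_2)(x+t_1+t_2).
\]
The polynomial $\rho$ is additive. Let $\reg$ be the regular representation of $\sK$ and $\mathcal L$ a line bundle. Then
\begin{equation}\label{eq:klein}
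W_m|_\sK=\lceil m/2\rceil\,\reg+(-1)^m,\qquad c(\reg\otimes\mathcal L)=\rho(1)+\rho(c_1(\mathcal L))\ \text{ in }\CH^*/2.
\end{equation}

Put $\langle m\rangle(x)=[m](x)/x$, and consider the following quotient of $\Omega_2^*(B\sK)$:
\[
\Theta=\LL_2[[t_1,t_2]]\Big/\Big(\langle2\rangle(t_1),\ \frac{\langle2\rangle(t_1)-\langle2\rangle(t_2)}{t_1-t_2}\Big).
\]
The two series have constant terms $2$ and $v_1$, which form a regular sequence. So the graded ring of $\Theta$ for the $(t_1,t_2)$-adic filtration is $\overline\LL[t_1,t_2]$, where $\overline\LL=\LL/(2,v_1)$. In particular $\Theta$ is a domain, and $c_3\neq0$ in it.

\begin{lemma}\label{lem:graded}
Let $R=\LL_2[[y_1,\dots,y_k]]$, with the $y_j$ of positive degree. Let $\psi\colon R\to\Theta^q$ be a homomorphism of graded $\LL_2$-algebras, with reduction $\overline\psi\colon\F_2[y]\to\F_2[t_1,t_2]^q$. Let $\mathfrak b\subset\ker\psi$ be a homogeneous ideal containing series with constant terms $2$ and $v_1$. If the image of $\mathfrak b$ in $\F_2[y]$ contains $\ker\overline\psi$, then $\mathfrak b=\ker\psi$.
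\end{lemma}

\begin{proof}
Filter $R$ by weighted order in the $y_j$. The graded ring of $R/\mathfrak b$ is a quotient of $\overline\LL\otimes_{\F_2}(\F_2[y]/\ker\overline\psi)$, and the latter injects into the graded ring of $\Theta^q$. So $R/\mathfrak b\to\Theta^q$ is injective on graded rings, hence injective.
\end{proof}

The following rings are known \cite{Wil84,KY93,Des09}. We prove the form that we need.

\begin{proposition}\label{prop:BG}
With $q_i=c_i(Q)$, we have
\begin{align*}
\Omega^*(B\PGL_2)&=\LL[[c_1,c_2,c_3]]/(c_1(\det W),\ c_2-c_2(W^\vee),\ c_3-c_3(W^\vee)),\\
\Omega^*(\cX\times B\mathrm O_2)&=\Omega^*(\cX)[[q_1,q_2]]/(q_1-c_1(Q^\vee),\ q_2-c_2(Q^\vee)).
\end{align*}
A factor $B\Gm$ or $B\GL_2$ adjoins its Chern classes as free power series variables.
\end{proposition}

\begin{proof}
The last assertion is the projective bundle formula.

The relations for $\PGL_2$ hold because $W$ is self-dual with trivial determinant. The first one expresses $c_1$ as a series in $c_2,c_3$, and these two classes generate by (P1). Restriction to the maximal torus sends $c_2\mapsto t\cdot[-1](t)$ and $c_3\mapsto0$, so every relation in $\LL_p[[c_2,c_3]]$ is divisible by $c_3$. Write $c_i-c_i(W^\vee)=c_3\phi_i$ for $i=2,3$. From $[-1](x)=-x+v_1x^2+\cdots$ we find that $\phi_2$ and $\phi_3$ have constant terms $-3v_1$ and $2$. This settles the case of odd $p$. If $p=2$ and $c_3x$ is a relation, then $x$ vanishes in $\Theta$. So $x\in(\phi_2,\phi_3)$ by Lemma \ref{lem:graded}.

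The stack $B\mathrm O_2$ is the locus of non-degenerate forms in $\Sym^2Q^\vee$ over $B\GL_2$. Apply (P3) to the stack of forms with a line in their kernel. Its class on $\P(Q)$ is $e(Q^\vee(1))$. With $y=c_1(\cO(-1))$, this is a unit times
\[
y^2-c_1(Q^\vee)y+c_2(Q^\vee)=(q_1-c_1(Q^\vee))\,y-(q_2-c_2(Q^\vee)).
\]
The pushforward pairing of a projective bundle is perfect. So the pushforwards of the multiples of this class form the ideal generated by its two coefficients.
\end{proof}

\subsection{Euler classes and Koszul classes}

Let $\cB$ be one of $S$, $S'$, $BG$, and let $F=F_\alpha$. The conic over $\cB$ is the classifying stack obtained by replacing $\PGL_2$ or $\GL_2$ with a Borel subgroup. Hence $1$ and $c_1(H)$ generate $A(P)$ over $A(\cB)$.

\begin{notation}
Put $J(F)=\pi_*(e(F)A(P))$. For $A=K_0$ we also call this ideal $\fk(F)$; it is generated by the two classes $\kappa$ of \eqref{eq:kappa}. Let $C(F)\subset A(\cB)$ be generated by all $c_i(\kappa)$ if $A=\Omega_p^*$, and by all $\lambda^i(\kappa)$ if $A=K_0$, where $i\geq1$.
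\end{notation}

\begin{lemma}\label{lem:koszul}
Let $\cU\subset\cE$ be an open substack over which the section of $F$ vanishes nowhere, and let $I=\ker(A(\cB)\to A(\cU))$. Then $J(F)$ and $C(F)$ lie in $I$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Let $E,E'$ be vector bundles on a stack over $\cB$ whose difference lies in the ideal generated by $\fk(F)$. Then $e(E)\equiv e(E')$ modulo $C(F)$. For $\Omega_p^*$ the same holds for all Chern classes.
\item If $A=\Omega_p^*$, then $J(F)\subset C(F)+\fm I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\cU$ we have $e(F)=0$ and $\lambda_{-1}(F)=0$, which gives the first assertion.

(i) Write each $\kappa$ as $E_1-E_2$, with bundles of equal rank. Modulo $C(F)$ they have the same Chern classes, respectively exterior powers. The same is then true of $E_1\otimes E_3$ and $E_2\otimes E_3$ for every bundle $E_3$, by the universal formulas for a tensor product. Conclude by the Whitney formula. In $K_0$, use that $e(E)=\pm\lambda_{-1}(E)\det E^{-1}$.

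(ii) Pull back to $\P(\pi_*H)$, and let $h=c_1(\cO(1))$. The kernel $I$ becomes $I^+=\bigoplus_jh^jI$. The conic now carries a universal divisor, with line bundle $H(1)$. Let $Y$ be the locus in $\cE\times_\cB\P(\pi_*H)$ where the section of $F$ vanishes at some point of this divisor. It is the image of a vector bundle over a projective bundle over $P$, so it is irreducible, and it has codimension $2$. Put $z=e(F)$ and
\[
\kappa'=\kappa^\delta-\cO(-1)\,\kappa^0,\qquad \zeta=\pi_*\big(z\cdot c_1(H(1))\big).
\]
Both classes vanish off $Y$, since $\kappa'$ is the direct image of $H\cdot\lambda_{-1}(F)$ from the divisor.

In the rational Chow ring, Grothendieck--Riemann--Roch gives $c_2(\kappa')=-\zeta$. There $\zeta=\pi_*(z\,c_1(H))+h\,\pi_*z$ is non-zero, because $\pi_*z$ is $2(2a_i-1)\xi_i$ for $F_i$ and $2a_2\xi_1+2a_1\xi_2$ for $F_{12}$. As $\zeta$ is a multiple of $[Y]$, the class $[Y]$ is not torsion.

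On each approximation, the cobordism class $c_2(\kappa')+\zeta$ is the pushforward of a class on $Y$. The image of that class in $\CH_*(Y)$ is an integer multiple of $[Y]$, and the integer is zero by the previous paragraph. So the class lies in $\LL^{<0}\Omega_*(Y)$, and $c_2(\kappa')+\zeta\in\LL^{<0}I^+$. By (i), we get
\[
\pi_*(z\,c_1(H))+h\,\pi_*z\equiv0\quad\text{modulo }C(F)\text{ and }\LL^{<0}I^+.
\]
Comparing the coefficients of $1$ and $h$ proves (ii).
\end{proof}

\section{The rings for $n<(g+1)/2$}\label{sec:unbalanced}

In \S\ref{sec:conic} and \S\ref{sec:two} the base is $S$, and we allow $r=1$ as well as $a_1=a_2$. Put
\[
I=\ker(A(S)\to A(\cD)),\qquad z_\alpha=e(F_\alpha),\qquad J=\textstyle\sum_\alpha J(F_\alpha).
\]

\subsection{The universal conic}\label{sec:conic}

Let $\cP=P\times_S\cD$. The ring $A(P)$ is that of the classifying stack of the torus with basic characters $T,L_1,\dots,L_r$. Put $t=c_1(T)$, $\bar t=c_1(T^{-1})$ and $u_i=c_1(L_i)$. Let $\Lambda=A(B\Gm)$, which is $\Z[T^{\pm1}]$ or $\LL_p[[t]]$. In $\Lambda$ we write $[m]=c_1(T^m)$ and $\langle m\rangle=[m]/t$, so that $\langle m\rangle\equiv m$ modulo $t$.

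Let $\sigma$ be the Weyl involution, given by $T\mapsto T^{-1}$ and $L_i\mapsto L_i\otimes T^{-d_i}$. The localization formula on $\P^1$ reads
\begin{equation}\label{eq:partial}
\partial y:=\pi^*\pi_*y=\frac yt+\frac{\sigma(y)}{\bar t}.
\end{equation}
Let $J_P\subset A(P)$ be generated by all $z_\alpha$ and $\partial z_\alpha$. The projection formula gives $\pi_*J_P\subset J$.

Let $\mathbf d=(d_i)$, let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\Z^r$, and let $\mathbf e_0=0$. For $0\leq l,j\leq r$ put $m_{lj}=\gcd(\mathbf d-\mathbf e_l-\mathbf e_j)$. We build divisors on $\P^1$ invariant under $\mu_{m_{lj}}$ as follows. Put $\infty$ in $D_l$ if $l>0$, put $0$ in $D_j$ if $j>0$, and complete the $D_i$ with distinct free orbits. Marking the point $\infty$ gives a map $B\mu_{m_{lj}}\to\cP$.

\begin{proposition}\label{prop:conic}
We have $A(\cP)=A(P)/J_P$. A class on $\cP$ is zero if it vanishes on all the $B\mu_{m_{lj}}$ and on one fiber $\P^1$ of $\cP\to\cD$.
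\end{proposition}

\begin{proof}
The restriction $A(P)\to A(\cP)$ is surjective and kills $J_P$. Let $y\in A(P)$ vanish on the listed stacks. We show that $y\in J_P$.

\emph{Step 1: the relations $z_\alpha$.} For $0\leq l\leq r$, let $x\mapsto x_l$ be the map $A(P)\to\Lambda$ that sends $L_i$ to $T$ if $i=l$, and to the trivial character otherwise. The restriction of $x$ to $B\mu_{m_{lj}}$ is $x_l$ modulo $[m_{lj}]$. Up to units, $z_i=u_i(u_i-t)$ and $z_{12}=u_1u_2$. So $A(P)/(z_\alpha)_\alpha$ is spanned over $\Lambda$ by $1$ and the $u_i$, and these maps identify it with
\[
\mathsf B=\{(x_0,\dots,x_r)\in\Lambda^{r+1}:\ x_0\equiv\dots\equiv x_r\bmod t\}.
\]

\emph{Step 2: the relations $\partial z_\alpha$.} Fix $l$, and write $(d_i')=\mathbf d-\mathbf e_l$. By \eqref{eq:partial},
\begin{equation}\label{eq:axes}
(\partial z_i)_l=[-d_i'][1-d_i']/\bar t,\qquad(\partial z_{12})_l=[-d_1'][-d_2']/\bar t.
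\end{equation}
Up to units these are $t\langle d_i'\rangle\langle d_i'-1\rangle$ and $t\langle d_1'\rangle\langle d_2'\rangle$. The Euclidean algorithm gives $(\langle m\rangle,\langle m'\rangle)=(\langle\gcd(m,m')\rangle)$. By the Chinese remainder theorem,
\[
\Lambda/(\langle d_i'\rangle\langle d_i'-1\rangle)_i=\prod_{\mathbf v\in\{0,1\}^r}\Lambda/\langle\gcd(\mathbf d-\mathbf e_l-\mathbf v)\rangle.
\]
When $r=2$, the element $\langle d_1'\rangle\langle d_2'\rangle$ is a unit in the factor $\mathbf v=(1,1)$ and is zero in the others. The integers $m_{l0},\dots,m_{lr}$ are pairwise coprime. So the elements \eqref{eq:axes} generate the ideal
\[
\bigcap_j([m_{lj}])=(\theta_l),\qquad\text{where}\quad\theta_l=t\prod_j\langle m_{lj}\rangle.
\]
Thus $y$ lies in $\bigoplus_l\theta_l\Lambda\subset\mathsf B$. The image of $J_P$ in $\mathsf B$ contains $\bigoplus_lt\theta_l\Lambda$, as we see by multiplying by the elements $(0,\dots,tx,\dots,0)$. So only the linear terms of the $y_l$ matter.

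\emph{Step 3: linear terms.} Identify $\Pic(P)$ with $\Z^{r+1}$ by recording the exponents of $T$ under the $r+1$ maps of Step 1. Let $\mathsf N=\bigoplus_l(\prod_jm_{lj})\Z$ be the subgroup of line bundles that are trivial on all the $B\mu_{m_{lj}}$. The ring $\Lambda/t$ is flat over $\Z$, so taking linear terms gives
\[
\bigoplus_l\theta_l\Lambda/t\theta_l\Lambda=\mathsf N\otimes\Lambda/t.
\]
On this group, restriction to the fiber $\P^1$ is the map induced by the degree. Hence the class of $y$ lies in $\mathsf N_0\otimes\Lambda/t$, where $\mathsf N_0\subset\mathsf N$ is the subgroup of degree zero. By \eqref{eq:axes}, the linear terms of the $\partial z_\alpha$ are the line bundles
\begin{equation}\label{eq:pic}
N_i^{2(d_i-1)}\qquad\text{and, if }r=2,\qquad N_1^{d_2}\otimes N_2^{d_1}.
\end{equation}
It remains to show that these generate $\mathsf N_0$.

\emph{Step 4: line bundles.} Let $\Pi$ be the quotient of the free group on the $N_i$ by the elements \eqref{eq:pic}. It is finite, and we must show that it injects into $\prod_{l,j}\Z/m_{lj}$. On $\mu_{m_{lj}}$, the bundle $\bigotimes N_i^{k_i}$ has weight $k_l-\sum a_ik_i$, where $k_0=0$.

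The $2$-primary part of $\Pi$ is $(\Z/2)^r$. All the $m_{ll}$ are even, and if all the weights $k_l-\sum a_ik_i$ are even, then so are the $k_i$. So this part injects.

For an odd prime $\ell$, the $\ell$-primary part is zero unless $\ell$ divides some $d_i-1$, say $d_1-1$. Then $a_1$ is prime to $\ell$, and this part is generated by $N_1$. It is killed by $m_{01}$ if $r=1$, and by $\gcd(d_1-1,d_2(d_2-1))=m_{01}m_{21}$ if $r=2$. The integers $m_{01}$ and $m_{21}$ are coprime, and $N_1$ has weight $-a_1$ on both groups. So this part injects too.
\end{proof}

\begin{corollary}\label{cor:odd}
If $A\neq\Omega_2^*$, then $I=J$, and $A(\cD)$ is detected by cyclic groups of automorphisms.
\end{corollary}

\begin{proof}
By (P2) there is a class $y$ with $\pi_*y=1$. If $x\in A(S)$ vanishes on the cyclic groups, then $\pi^*x\in J_P$. Hence $x=\pi_*(y\,\pi^*x)\in J$.
\end{proof}

\subsection{The prime $2$ for $g$ odd}\label{sec:two}

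Here $A=\Omega_2^*$ and $g$ is odd. Then either all the $a_i$ are even, or $r=2$ and both are odd. Since $\pi_*$ is not surjective, we treat its image and its cokernel separately.

\begin{lemma}\label{lem:image}
If $y\in A(P)$ and $\partial y\in J_P$, then $\pi_*y\in J$.
\end{lemma}

\begin{proof}
Put $\epsilon=\partial t-t\,\partial1=1-t/\bar t$. The projection formula gives $\pi_*\epsilon=0$. The element $\epsilon$ is a unit multiple of $\langle2\rangle=2+v_1t+\cdots$. The $t$-adic graded ring of $\Lambda/\epsilon$ is $(\LL/2)[t]$, so $\Lambda/\epsilon$ is a domain in which $t\neq0$. It has characteristic zero, since $\langle2\rangle$ does not divide $2$.

Consider the map $x\mapsto x_l\bmod\epsilon$. It is $\sigma$-invariant, because $[2]=0$ in $\Lambda/\epsilon$ and the $d_i$ are even. It kills $J_P$, because $m_{ll}$ is even. Applying it to $t\bar t\,\partial y=\bar ty+t\sigma(y)$ gives $2ty_l\equiv0$. So $y_l=\epsilon y_l'$ for every $l$. The $y_l'$ have equal constant terms, so they define an element of $\mathsf B$. Therefore
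\[
y\equiv\epsilon\,(\pi^*x+t\,\pi^*x')\pmod{J_P}
\]
for some $x,x'\in A(S)$. The operator $\partial$ preserves $J_P$, which is the kernel of restriction to $\cP$. Also $\partial(\epsilon t)=\epsilon+\sigma(\epsilon)=\epsilon\,\sigma(\epsilon)$, which is a unit multiple of $\epsilon^2$. Hence $\epsilon^2\pi^*x'\in J_P$.

We claim that $\epsilon\,\pi^*x'\in J_P$. By Proposition \ref{prop:conic}, it suffices to check that $\epsilon$ and $\epsilon^2$ have the same annihilator in $A(\P^1)$ and in each $\Lambda/[m]$. In $A(\P^1)$, and in $\Lambda/[m]=\LL_2$ for odd $m$, the element $\epsilon$ is not a zero divisor. For even $m$ write $[m]=\epsilon\phi$. Modulo the prime element $\epsilon$, the factor $\phi$ is a unit multiple of $(m/2)t\neq0$. So $\phi\mid\epsilon x''$ implies $\phi\mid x''$, which proves the claim.

Thus $y\equiv\epsilon\,\pi^*x$ modulo $J_P$, and $\pi_*y\in\pi_*J_P\subset J$.
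\end{proof}

Let $\mathfrak c\subset\CH^*(S)/2=\F_2[c_2,c_3,\xi_1,\dots,\xi_r]$ be the ideal generated by
\begin{itemize}
\item the $\rho(\xi_i)$, together with $\xi_1\xi_2$ if $r=2$, when the $a_i$ are even;
\item $c_2+\xi_1^2+\xi_1\xi_2+\xi_2^2$ and $c_3+\xi_1\xi_2(\xi_1+\xi_2)$, when the $a_i$ are odd.
\end{itemize}

\begin{proposition}\label{prop:two}
Let $x_1,\dots,x_k\in I$ be homogeneous classes whose reductions generate $\mathfrak c$. Then $I=J+(x_1,\dots,x_k)$. The $x_j$ can be chosen among the classes $c_i(\kappa_\alpha^m)$ with $i\leq4$. The ring $A(\cD)$ is detected by cyclic and Klein groups of automorphisms.
\end{proposition}

\begin{proof}
We first exhibit the classes, computing in $\CH^*/2$ by \eqref{eq:klein}. On $\sK$, both $W_{m+a_i-1}+W_{m+a_i}$ and $W_m+W_{m+2a_i-1}$ equal $(m+a_i)\reg$. Hence
\[
c(\kappa_i^m)=\big(1+\rho(\xi_i)/\rho(1)\big)^{-(m+a_i)},
\]
and $c_4(\kappa_i^1)=\rho(\xi_i)$ for even $a_i$. In degrees at most $3$ we have $c(\reg\otimes\mathcal L)=1+c_2+c_3$. So in those degrees $c(\kappa_{12}^0)$ equals
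\[
\frac{1+\xi_1+\xi_2}{(1+\xi_1)(1+\xi_2)}\quad(a_i\text{ even}),\qquad
\frac{(1+\xi_1)(1+\xi_2)(1+\xi_1+\xi_2)}{1+c_2+c_3}\quad(a_i\text{ odd}).
\]
Its terms of degree $2$ and $3$ supply the remaining generators of $\mathfrak c$.

Next we construct maps $B\sK\to\cD$. Let $\mathsf s_1,\mathsf s_2,\mathsf s_3\in W$ be the eigenvectors of $\sK$. They vanish on its three orbits of length $2$, and the general member of the pencil $\langle\mathsf s_1^2,\mathsf s_2^2\rangle$ is an invariant quartic vanishing on a free orbit. We take each $f_i$ to be a product of general invariant quartics and of some of the $\mathsf s_j$, as follows.
\begin{itemize}
\item If the $a_i$ are odd, include $\mathsf s_i$ in $f_i$. Then $\xi_i\mapsto t_i$.
\item If the $a_i$ are even, include either no $\mathsf s_j$ at all, or two of them in a single $f_i$. Then one $\xi_i$ maps to any prescribed root of $\rho$, and the other, if there is one, to $0$.
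\end{itemize}
The common kernel of these maps on $\CH^*(S)/2$ is $\mathfrak c$. This is clear in the odd case. In the even case, a class modulo $\mathfrak c$ has the form $p_0+\sum p_i(\xi_i)$, where $p_0\in\F_2[c_2,c_3]$ and the $p_i$ are polynomials of degree at most $3$ over this ring with $p_i(0)=0$. If the class is in the kernel, each $p_0+p_i$ has four distinct roots, and so is zero.

These maps give $A(S)\to\Theta^q$. The bundle $\pi^*W$ has a trivial subquotient of rank one, so $\pi^*c_3=0$ and $c_3\,\pi_*A(P)=0$. Hence $\pi_*A(P)$ maps to zero in $\Theta^q$. The classes $\pi_*t$ and $\pi_*1$ have constant terms $2$ and $[\P^1]=-v_1$. Apply Lemma \ref{lem:graded} to $\LL_2[[c_2,c_3,\xi_1,\dots,\xi_r]]$. It shows that the kernel of $A(S)\to\Theta^q$ is $\pi_*A(P)+(x_1,\dots,x_k)$.

Finally, let $x\in A(S)$ vanish on all cyclic and Klein groups of automorphisms; this holds for all $x\in I$. Then $x=\pi_*y+x'$ with $x'\in(x_1,\dots,x_k)$. Proposition \ref{prop:conic} gives $\partial y=\pi^*(x-x')\in J_P$, and Lemma \ref{lem:image} gives $\pi_*y\in J$.
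\end{proof}

\subsection{End of Computation}

\begin{proof}[Proof of Theorem \ref{thm:unbalanced}]
Let $g$ be even. By Lemma \ref{lem:pres}, Equation \eqref{eq:gerbe} and Proposition \ref{prop:conic}, the relations of the conic over $\RH_g^n$ are generated by $J_P$. The conic over $BG$ is a $\P^1$-bundle, so the proof of Corollary \ref{cor:odd} applies over $BG$ for every $A$. It shows that the ideal of relations of $\RH_g^n$ is $\sum_\alpha J(F_\alpha)$.

Let $g$ be odd. By Lemma \ref{lem:pres} and Equation \eqref{eq:gerbe}, the relations of $\RH_g^n$ are generated by those of $\cD$. So we may work over $S$, where Corollary \ref{cor:odd} and Proposition \ref{prop:two} apply.

For $K_0$ we are done, by \eqref{eq:kappa}. For $\Omega_p^*$, call $I$ the ideal of relations in either case. Each $J(F_\alpha)$ is generated in degrees $1$ and $2$, so $I/\fm I$ lies in degrees at most $b$. By Lemma \ref{lem:koszul}(ii), it is spanned by the classes $c_i(\kappa)$, hence by those with $i\leq b$. Conclude by (P1).
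\end{proof}

For odd $g$, the same proof presents $A(\cD)$ when $r=1$. We use this in \S\ref{sec:balanced}.

\begin{proof}[Proof of Theorem \ref{thm:detection}]
A root gerbe over the classifying stack of a finite abelian group is again such a stack. For $g$ odd, detection follows from Corollary \ref{cor:odd} and Proposition \ref{prop:two} by Lemma \ref{lem:flat}. For $g$ even, pullback to the conic over $\RH_g^n$ is injective, and we apply Lemma \ref{lem:flat} to Proposition \ref{prop:conic}. Here the gerbe over the fiber $\P^1$ maps to $\RH_g^n$ through $B\mu_2$. Lemma \ref{lem:flat} also gives torsion freeness. Only finitely many groups are used, so $K_0$ is free of finite rank.

Let $X\subset\mathrm{Spec}(K_0(P)\otimes\mathbb C)$ be the union of the subgroups $\mu_{m_{lj}}$. Any two of them meet only in the identity, so $|X|=\Sigma-8$. The ring $\mathsf B/\bigoplus\theta_l\Lambda$ has rank $|X|$, and $\mathsf N/\mathsf N_0$ has rank $1$. So $K_0(\cP)$ has rank $\Sigma-7$. For $g$ even, the conic over $\RH_g^n$ is both a $\P^1$-bundle over $\RH_g^n$ and a gerbe of square roots over $\cP$. Hence $K_0(\RH_g^n)$ has the same rank.

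For $g$ odd, Corollary \ref{cor:odd} identifies $K_0(\cD)\otimes\mathbb C$ with the functions on $X/\sigma$. The involution exchanges $\mu_{m_{lj}}$ and $\mu_{m_{jl}}$. Its four fixed points are the identity and the elements of order $2$ of the three groups $\mu_{m_{ll}}$. So $K_0(\cD)$ has rank $(\Sigma-4)/2$, and the gerbe doubles it.
\end{proof}

\begin{remark}
For $g$ odd, the images in the Chow ring of the generators of $J$ are
\[
2(2a_i-1)\xi_i,\qquad2\xi_i^2-2a_i(a_i-1)c_2,\qquad2a_2\xi_1+2a_1\xi_2,\qquad2\xi_1\xi_2-2a_1a_2c_2.
\]
These appear in \cite[Theorem 1.17]{CLI}. The other relations listed there include lifts of the generators of $\mathfrak c$, so that theorem is recovered from Corollary \ref{cor:odd} and Proposition \ref{prop:two}.
\end{remark}

\section{The rings for $n=(g+1)/2$}\label{sec:balanced}

We now work over $S'$. By \cite[Theorem 5.2]{Lar21}, the Chow ring of $B(\Gm^2\rtimes\mu_2)$ is
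\[
\Z[c_1(N),c_2(N),\gamma]/(2\gamma,\ \gamma^2+\gamma c_1(N)),
\]
where $\gamma$ is the first Chern class of the sign character $\Gamma$. By (P1), the classes $1$ and $\xi_2$ generate $\Omega_p^*(S)$ over $\Omega_p^*(S')$.

Let $\cU\subset W_n\otimes N$ be the locus where $f_1$ and $f_2$ have no common root. We compute first $A(\cU)$ and then $A(\cD')$. We write $P^{(k)}$ for the stack of effective divisors of degree $k$ on the conic. For even $k$ it is $\P(W_{k/2})$, and we put $h=c_1(\cO(1))$.

\subsection{Common roots}

Put $F=T^n\otimes N$. In this subsection $n\geq1$ is arbitrary, and $2^s$ is the largest power of $2$ dividing $2n$.

\begin{proposition}\label{prop:resultant}
The kernel of $A(S')\to A(\cU)$ is $C(F)$. If $A=\Omega_2^*$, it is generated in degrees at most $\max(4,2^s)$.
\end{proposition}

\begin{proof}
Let $E$ be the universal divisor over $P^{(k)}$. For a bundle $\mathcal F$ on the conic, let $\mathcal F^{[k]}$ be the direct image of $\mathcal F|_E$. For $1\leq k\leq2n$, the pairs $(f_1,f_2)$ vanishing on $E$ form a subbundle $Z_k$ over $P^{(k)}$, with quotient $F^{[k]}$. The $Z_k$ satisfy (P3): off the zero section the greatest common divisor gives the required sections, and over the zero section $Z_2$ is a projective bundle. So the kernel is $\sum_kI_k$, where $I_k$ is the pushforward of $e(F^{[k]})A(P^{(k)})$. In $K_0$ we have
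\begin{equation}\label{eq:taut}
\cO^{[k]}+(\det F)^{[k]}-F^{[k]}=\pi_*\big(\lambda_{-1}(F)\,(1-\cO(-E))\big).
\end{equation}
Also $e(\cO^{[k]})=0$, because the section $1$ vanishes nowhere.

If $k$ is even, then $\cO(E)=T^{k/2}(1)$, so \eqref{eq:taut} lies in the ideal generated by $\fk(F)$. Lemma \ref{lem:koszul}(i) gives $I_k\subset C(F)$.

If $k$ is odd, then $P\times P^{(k)}\to P^{(k)}$ is a projective bundle, so by (P2) we may pull back to it. There the conic has a section $\infty$, and $\cO(E)$ is $T^{(k-1)/2}(\infty)$ up to a line bundle from the base. Hence \eqref{eq:taut} lies in the ideal generated by $\fk(F)$ and $\lambda_{-1}(F|_\infty)$. The latter class vanishes on the complement of the zero section of $F|_\infty$. Applying Lemma \ref{lem:koszul}(i) on that complement gives $e(F^{[k]})\in(C(F),e(F|_\infty))$. Therefore $I_k\subset C(F)+J(F)$.

This proves the first assertion for $K_0$. For $\Omega_p^*$ it follows by Lemma \ref{lem:koszul}(ii) and (P1).

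Now let $A=\Omega_2^*$. We first obtain the bound $\max(4,2n)$. The ideals $I_1$ and $I_2$ are generated in degrees at most $4$. Consider the addition map $P^{(j)}\times P^{(k-j)}\to P^{(k)}$. Classes in the image of its pushforward contribute only elements of $I_j$ to $I_k$, since the pullback of $Z_k$ maps to $Z_j$. For odd $k$ take $j=1$. The map has odd degree, so $I_k\subset I_1$. For even $k\geq4$ take $j=2$. In the Chow ring, the image is an ideal containing $(k-1)h$ plus a class from $S'$. By (P1), this image and $1$ generate $A(P^{(k)})$. So $I_k$ is generated modulo $I_2$ by one class of degree $k$.

It remains to reduce to the case $2n=2^s$. Write $n=\ell n'$ with $\ell$ odd and $2n'=2^s$, and put $F'=T^{n'}\otimes N$. Let $\psi\colon S'\to S'$ be induced by the $\ell$-th power map of $\Gm^2$. The classes $c_1(N)$, $c_2(N)$, $\gamma$ are fixed by $\psi^*$ modulo $2$. One checks this on the subgroups $\Gm^2$ and $\Gm\times\mu_2$, which detect the Chow ring above modulo $2$. So $\psi^*$ is surjective on $A(S')$. It is then bijective, since each $A^i/\Fil^m$ is finitely generated over $\Z_2$.

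The bundle $\psi^*F\subset\Sym^\ell F'$ is spanned locally by the $\ell$-th powers of the two summands of $F'$. The quotient $\chi$ of $\Sym F'$ by the ideal it generates has rank $\ell^2$, and the Koszul complex gives $\lambda_{-1}(\psi^*F)=\chi\,\lambda_{-1}(F')$. The class $\chi'=\chi\,\sigma(\chi)$ comes from $K_0(S')$ and has odd rank, and
\[
\chi'\,\fk(F')\subset\fk(\psi^*F)\subset\fk(F').
\]
For $\kappa\in\fk(F')$, the formula for a tensor product gives $c_i(\chi'\kappa)\equiv\mathrm{rk}(\chi')\,c_i(\kappa)$ modulo $\fm\,C(F')$. By (P1), $\psi^*C(F)=C(F')$, and the latter is generated in degrees at most $\max(4,2^s)$.
\end{proof}

\subsection{Double roots}

Let $\widetilde\cU=\cU\times_{S'}S$. For $0\leq i,j\leq n$, let $Y_{ij}\subset P^{(i)}\times_SP^{(j)}\times_S\widetilde\cU$ be the locus where $f_1$ vanishes on $2E_1$ and $f_2$ vanishes on $2E_2$. It is open in a vector bundle over the stack of disjoint pairs $(E_1,E_2)$. Put $Y_i=[Y_{ii}/\mu_2]$. We write $\phi$ for all the projections to $\cU$; they are projective.

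\begin{lemma}\label{lem:norm}
Let $i\geq1$. If $A=\Omega_2^*$, assume that $i=1$ or that $i$ is even. Then $A(Y_i)=A(S')\cdot1+\tau_*A(Y_{ii})$.
\end{lemma}

\begin{proof}
The image of $\tau_*$ is an ideal, and it contains all classes supported on a closed substack over which $\tau$ splits. For $\Omega_p^*$ with $p$ odd it is everything, by (P2).

Let $A=K_0$. By (P2), we may replace $S'$ by the conic over it, and so assume that there is a section $\infty$. The cover splits over the locus $\infty\in E_1\cup E_2$. The complement of this locus is open in a tower of affine bundles over the base, so its classes come from the base.

Let $A=\Omega_2^*$. By (P1), it suffices to treat $\CH^*/2$ of the locus $X^\circ$ of disjoint pairs in $X=[(P^{(i)}\times_SP^{(i)})/\mu_2]$. For $i=1$ we have $X^\circ=B((\Gm\times\Gm^2)\rtimes\mu_2)$. By \cite[Proposition 3.1]{CLII}, its Chow ring is generated modulo the image of $\tau_*$ by $c_2(N)$ and $\CH^*(B(\Gm\rtimes\mu_2))$. The latter ring is generated by $c_2$ and $\gamma$ \cite[Theorem 3.10]{CLI}. All these classes come from $S'$.

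For even $i$, put $\mathcal V=\tau_*\cO(1,0)$ and $\nu=c_2(\mathcal V)$. We claim that the powers of $\nu$ generate $\CH^*(X)$ over $\CH^*(S')$, modulo the image of $\tau_*$. The argument is that of \cite[Proposition 3.1]{CLII}. We may pull back to the flag bundle of $W_{i/2}$. Let $X^j$ be the locus where both divisors lie in the $j$-th member of the flag. Then $X^j\smallsetminus X^{j-1}$ is the union of an affine bundle over the base and a closed substack over which $\tau$ splits. So the classes $[X^j]$ generate modulo the image of $\tau_*$. Each is a product of factors $\nu+x\,c_1(\mathcal V)+x^2$, with $x$ from the base. As $c_1(\mathcal V)=\gamma+\tau_*c_1(\cO(1,0))$, the claim follows.

The locus of pairs with a common subdivisor of degree $2$ has codimension $2$ and misses $X^\circ$. Write its class as $k\nu+x+\tau_*y$, with $k\in\Z$ and $x\in\CH^2(S')$. Restrict to a fiber $\P^i\times\P^i$, with hyperplane classes $h_1,h_2$. There the locus is the birational image of $\P^2\times\P^{i-2}\times\P^{i-2}$, so the coefficient of $h_1h_2$ in its class is $(i-1)^2$, which is odd. The coefficient of $h_1h_2$ in $\tau_*y$ is even. Hence $k$ is odd, and on $X^\circ$ we can eliminate $\nu$ modulo $2$.
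\end{proof}

Let $\fa$ and $\widetilde\fa$ be the kernels of $A(\cU)\to A(\cD')$ and $A(\widetilde\cU)\to A(\cD)$. Let $\fa_+\subset\fa$ be generated by the relations of the case $r=1$, pulled back along $(f_1,f_2)\mapsto f_1f_2$.

\begin{proposition}\label{prop:double}
We have $\fa=\fa_+$.
\end{proposition}

\begin{proof}
Write $f_1$ and $f_2$ as a square times a form with distinct roots. By the assumption on the characteristic, the divisors of the factors are defined over the residue field \cite{Vis98,CLI}. So the $Y_{ij}$ with $i>j$ and the $Y_i$ with $i\geq1$ satisfy (P3), and
\begin{equation}\label{eq:envelope}
\fa=\tau_*\widetilde\fa+\textstyle\sum_{i\geq1}\phi_*A(Y_i).
\end{equation}

Let $k\geq1$. Since $f_1$ and $f_2$ are coprime, the substack of $P^{(k)}\times\cU$ where $f_1f_2$ vanishes on $2E$ is a disjoint union. Its pieces are the $Y_{ij}$ with $i>j$ and $i+j=k$, together with $Y_{k/2}$ if $k$ is even. It is smooth of codimension $2k$, so its class is an Euler class pulled back from the case $r=1$. For every class $y$ on $P^{(k)}$ over $B\PGL_2$ we obtain
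\begin{equation}\label{eq:product}
\sum_{i>j,\ i+j=k}\phi_*(y|_{Y_{ij}})+\phi_*(y|_{Y_{k/2}})\in\fa_+,
\end{equation}
where the last term is absent for odd $k$.

Taking $k=2i$ and $y=1$, Lemma \ref{lem:norm} gives $\phi_*A(Y_i)\subset\fa_++\tau_*\widetilde\fa$ whenever it applies. In the excluded case, choosing a point in each of $E_1$ and $E_2$ gives a cover of $Y_i$ of odd degree $i^2$ that maps to $Y_1$. So $\phi_*A(Y_i)\subset\phi_*A(Y_1)$ by (P2). Thus \eqref{eq:envelope} becomes $\fa=\fa_++\tau_*\widetilde\fa$.

On $Y_{10}$ the form $f_2$ does not vanish at the point $E_1$. Hence $N_2\cong T^{-n}$ and $N_1\cong N_+\otimes T^n$ there, and $1,t$ generate $A(Y_{10})$ over $A(S')$. So \eqref{eq:product} with $k=1$ gives
\begin{equation}\label{eq:Y10}
\phi_*A(Y_{10})\subset\fa_+.
\end{equation}

The ideal $\widetilde\fa$ is described by Corollary \ref{cor:odd} and Proposition \ref{prop:two}. The relations coming from $F_{12}$ vanish on $\widetilde\cU$, and $\tau_*J(F_1)=\tau_*J(F_2)=\phi_*A(Y_{10})$. This completes the proof unless $A=\Omega_2^*$ and $n$ is even, which we now assume.

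We need a lift of $\rho(\xi_1)$. In $\CH^2(P^{(2)})$ we have
\begin{equation}\label{eq:euler}
e\big((T^a\otimes N_i)^{[2]}\big)=\xi_i^2+(2a-1)h\xi_i+a(2a-1)h^2+a^2c_2;
\end{equation}
compare \cite[Remark 3.17]{CLI}. This can be checked at the three torus-fixed points. There $c_2=-t^2$, the class $h$ is $0$ or $\pm t$, and $(T^a)^{[2]}$ has weights $\{at,-at\}$ or $\pm\{at,(a-1)t\}$ respectively. The class of $Y_{20}$ is the product of \eqref{eq:euler} for $(n,\xi_1)$ and for $(n-1,\xi_1-h)$. Modulo $2$, using $h^3=c_2h+c_3$, it is
\[
(\xi_1^2+h\xi_1)(\xi_1^2+h\xi_1+h^2+c_2)=\rho(\xi_1).
\]
So in Proposition \ref{prop:two} we may lift $\rho(\xi_1)$ by the pushforward of $h^2$ from $Y_{20}$, and $\rho(\xi_2)$ by its conjugate. Hence $\fa$ is generated by $\fa_+$ and the two classes $\phi_*(h^2|_{Y_{20}})$ and $\phi_*(h^2\xi_2|_{Y_{20}})$. Let $\fm$ be the maximal ideal of $A(S')$. By (P1), it suffices to show that both classes lie in $\fa_++\fm\fa$.

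By \eqref{eq:product} with $k=2$, the first class is congruent to $-\phi_*(h^2|_{Y_1})$ modulo $\fa_+$. Lemma \ref{lem:norm} gives $h^2|_{Y_1}=x+\tau_*y$ with $x\in A^2(S')\subset\fm$. The term $x$ contributes an element of $\fm\fa$. The term $\tau_*y$ contributes an element of $\fa_+$, by \eqref{eq:Y10}, because $Y_{11}\to\cU$ factors through $Y_{10}$.

For the second class, note that $f_2$ is non-zero on $E_1$ over $Y_{20}$. So \eqref{eq:euler} with $a=n$ and $i=2$ vanishes there. We have $\xi_2^2=c_1(N)\xi_2-c_2(N)$, and $n$ is even. Hence $h\xi_2\in\fm A(Y_{20})$, and the second class lies in $\fm\fa$.
\end{proof}

\subsection{End of Computation}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
By Lemma \ref{lem:pres} and Equation \eqref{eq:gerbe}, it suffices to describe the kernel $I'$ of $A(S')\to A(\cD')$. By Propositions \ref{prop:resultant} and \ref{prop:double}, it is generated by $C(F)$ and the relations of the case $r=1$. By \S\ref{sec:unbalanced}, the latter are generated by the $\kappa_+^m$ in $K_0$, and by their first four Chern classes in $\Omega_p^*$.

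Each $\kappa_{12}^m$ is a difference of two bundles of the same rank, at most $2g+8$. So in $K_0$ the classes $\lambda^i(\kappa_{12}^m)$ with $i\leq2g+8$ generate $C(F)$. For $\Omega_2^*$, Proposition \ref{prop:resultant} shows that $I'$ is generated in degrees at most $b$. For odd $p$ we have $I'=\tau_*J$, by (P2) and Corollary \ref{cor:odd}, and this is generated in degrees at most $3$. In both cases the $c_i(\kappa)$ with $i\leq b$ generate, by (P1).

Finally, suppose $s\geq2$, so that $n$ is even. Restrict to the subgroup $\sK\times\mu_2\subset\PGL_2\times\mathrm O_2$, where $\mu_2$ is generated by a reflection. On it $M=1$ and $N=1+\Gamma$. This gives a graded homomorphism
\[
\varphi\colon\Omega^*(BG)\to\CH^*(BG)\to\F_2[t_1,t_2,\gamma].
\]
By \eqref{eq:klein}, $\kappa_+^m$ restricts to $0$ and $\kappa_{12}^m$ restricts to $\frac n2\,\reg\cdot(\Gamma-1)$. Hence
\[
\varphi(c(\kappa_{12}^m))=\big(1+\rho(\gamma)/\rho(1)\big)^{n/2}.
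\]
Since $n/2$ is an odd multiple of $2^{s-2}$, the images of the relations generate the ideal $(\rho(\gamma)^{2^{s-2}})$. This ideal is non-zero, and it vanishes in degrees less than $2^s$.
\end{proof}

\begin{remark}\label{rmk:CLII}
When $g\equiv3\pmod4$, the map $\varphi$ kills every relation listed in \cite[Theorems 1.6 and 1.7]{CLII}; in the notation used there, it sends $\beta_1\mapsto\gamma$ and $\beta_2,t\mapsto0$. It does not kill the relation $c_{2^s}(\kappa_{12}^0)$. So that list has to be enlarged in these genera.
\end{remark}

\begin{remark}
The detection statement of Theorem \ref{thm:detection} fails for the cobordism ring of the balanced component when $s\geq3$. Let $\Psi^j$ be the Adams operations, and put
\[
x=\gamma\prod_{i=0}^sc_3(\Gamma\otimes\Psi^{2^i}W).
\]
Then $\varphi(x)=\rho(\gamma)\gamma^{3s}$ is not divisible by $\rho(\gamma)^2$, so $x\neq0$ in $\Omega^*(\RH_g^n)$.

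On the other hand, $x$ vanishes on every abelian group of automorphisms. Since $\gamma=0$ in $\Omega_p^*$ for odd $p$, it suffices to consider $2$-groups on which $\Gamma$ is non-trivial. The character $\Gamma$ factors through the image of such a group in $\PGL_2$. If the image is a Klein group, then $\Gamma\otimes W$ has a trivial summand. If it is cyclic of order $2^{i+1}$, a generator exchanges $D_1$ and $D_2$. The image then acts freely on the $2g+2$ branch points, so $i\leq s$, and $\Gamma\otimes\Psi^{2^i}W=\Gamma+2$. In both cases a factor of $x$ vanishes.
\end{remark}

\end{document}
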